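\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\allowdisplaybreaks
\title{Minimax Estimation of Graph Root Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A trace-class graphon can be encoded by its graph root distribution, a probability measure on a space with an indefinite inner product. We determine how well this measure, and the node vectors drawn from it, can be recovered from one graph with $n$ nodes and sparsity parameter $\rho$. Over graphons with eigenvalues $O(j^{-\alpha})$, $\alpha>1$, the minimax rate in orthogonal Wasserstein distance is
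$(n\rho)^{-(\alpha-1)/(4\alpha)}+(\log n)^{-(\alpha-1)/2}$
throughout the range $1/n\le\rho\le1$. For the node vectors we prove an oracle inequality that holds for every trace-class graphon, and a matching minimax lower bound. One thresholded spectral embedding attains both rates, without eigengap or higher moment conditions.
\end{abstract}

\section{Introduction}
Many methods for network data begin by turning each node into a vector, so that the network can be studied as a point cloud. Their accuracy is well understood when the matrix of edge probabilities has low rank. Exchangeable random graphs \citep{Aldous81,Hoover79}, however, are described by graphons, which in general have infinitely many eigenvalues of both signs.

\citet{Lei21} identified the population object behind the point cloud in this setting. Every trace-class graphon corresponds to a \emph{graph root distribution} (GRD): the nodes are independent draws from it, and edge probabilities are indefinite inner products. The main statistical result of that paper (Theorems 4.4 and 4.5) is that a truncated spectral embedding estimates the GRD consistently. It assumes eigenvalues of exact order $j^{-\alpha}$, consecutive gaps at least of order $j^{-\beta}$, and a finite fourth moment. These conditions force $\beta\ge\alpha+1$, and with the best truncation dimension the error bound has order
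\begin{equation}\label{eq:old}
(n\rho)^{-\frac{\alpha-1}{4\beta}}+\Big(\frac{\log n}{\log\log n}\Big)^{-\frac{\alpha-1}{2}}.
\end{equation}
No lower bound is given there. The gap condition excludes repeated eigenvalues, which are typical of graphons with symmetries.

This paper finds the optimal rates and removes the side conditions. Our contributions are the following.
\begin{enumerate}
\item For every trace-class graphon, with eigenvalues $(\omega_j)$, a thresholded spectral embedding recovers the node vectors with mean squared error at most a constant times
\[
\sum_j\min\Big\{|\omega_j|,\frac1{n\rho|\omega_j|}\Big\}+n^{-2}
\]
(Theorem \ref{thm:oracle}). Consequently every such GRD is estimated consistently whenever $n\rho\to\infty$.
\item This bound cannot be improved, even if the spectrum is known, for any spectrum whose leading eigenvalue is at most $1/4$ and dominates the rest (Theorem \ref{thm:embed-lower}). This gives the minimax embedding risk under an arbitrary summable bound on the eigenvalues.
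\item Under the sole condition $|\omega_j|\le Lj^{-\alpha}$, the minimax rate for the GRD is
\begin{equation}\label{eq:new}
r_{n,\rho}=(n\rho)^{-\frac{\alpha-1}{4\alpha}}+(\log n)^{-\frac{\alpha-1}{2}}
\end{equation}
(Theorem \ref{thm:main}). Both terms improve on \eqref{eq:old}, and the estimator uses neither $\alpha$ nor $L$. The lower bound persists under the assumptions of \citet{Lei21}.
\end{enumerate}

\subsection*{Related work.}
For finite rank models, the limit theory of spectral embedding is developed by \citet{Rubin22}, and repeated and negative eigenvalues are treated by \citet{Agterberg20}. Minimax rates for the node vectors are due to \citet{XieXu20} in Frobenius norm and to \citet{YanLevin23} in the maximum row norm. For infinite rank, \citet{TSP13} and \citet{TangCape25} analyze a truncated embedding. The latter obtain row-wise expansions and allow indefinite kernels, but need a gap at the truncation point and $n\rho$ at least of order $\log n$. \citet{WenSzabo26} use embeddings of growing dimension to estimate a dependence measure for positive definite kernels. We know of no earlier minimax rate for the full infinite dimensional embedding or for the GRD.

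Eigenvalue thresholding was analyzed for the probability matrix by \citet{Chatterjee15} and \citet{Xu18}, and \citet{ChenLei24} show that it is optimal for that target, up to a logarithm, under polynomial decay. Our target is a square root of that matrix, and so is more sensitive to small eigenvalues. Logarithmic Wasserstein rates for directly observed samples in a Hilbert space appear in \citet{Lei20}. The weighted moment condition used there follows from our eigenvalue bound only for exponents strictly below $(\alpha-1)/2$.

Several of our tools are borrowed. Concentration after degree trimming is taken from \citet{LLV17}. Comparing sampled eigenfunctions with an orthonormal system follows \citet{KG00}. The lower bounds use the support counting idea of \citet{Dudley69}, an information inequality in the style of \citet{RussoZou16}, and the second moment method for block models \citep{MNS15,Banks16}, in the subgraph expansion form of \citet{HopkinsSteurer17}.

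\section{Background}
\subsection{Graph root distributions and their spectra}
Let $\K=\mathcal H_+\ominus\mathcal H_-$ with $\mathcal H_\pm=\ell^2$. For $z=(x,y)$ and $z'=(x',y')$ put
\[
W(z,z')=\langle z,z'\rangle_\K=\langle x,x'\rangle-\langle y,y'\rangle,\qquad \|z\|^2=\|x\|^2+\|y\|^2.
\]
A GRD is a law $F$ on $\K$ under which $W(Z,Z')\in[0,1]$ almost surely, for independent $Z,Z'\sim F$. Let $\F$ be the set of GRDs with $\E\|Z\|^2<\infty$ and $\E X_jY_l=0$ for all $j,l$. Let $\mathcal O$ be the group of maps $Q_+\oplus Q_-$ with $Q_\pm$ orthogonal. Up to the action of $\mathcal O$, the members of $\F$ correspond exactly to trace-class graphons \citep[Corollary 3.6]{Lei21}.

Fix $F\in\F$ and diagonalize the second moment operators of $X$ and $Y$. This gives orthonormal directions, each in $\mathcal H_+$ or $\mathcal H_-$, whose closed span contains $Z$ almost surely. The coordinates $z_j$ along them satisfy $\E z_jz_l=|\omega_j|\mathbf 1(j=l)$, where $|\omega_1|\ge|\omega_2|\ge\cdots$ and the sign of $\omega_j$ records which of $\mathcal H_\pm$ contains the $j$th direction. We call $\omega=(\omega_j)$ the \emph{spectrum} of $F$, padding with zeros if the rank is finite. The functions $\phi_j(z)=z_j/|\omega_j|^{1/2}$, $\omega_j\neq0$, are orthonormal in $L^2(F)$, and
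\[
W(z,z')=\sum_j\omega_j\phi_j(z)\phi_j(z').
\]
Since $0\le W\le1$, Bessel's inequality applied to $W(z,\cdot)$ gives
\begin{equation}\label{eq:bessel}
\sum_j\omega_j^2\phi_j(z)^2=\sum_j|\omega_j|z_j^2\le1\quad\text{for $F$-almost every }z.
\end{equation}
In particular $\sum_j\omega_j^2\le1$. Inequality \eqref{eq:bessel}, whose matrix analogue is used by \citet{TangCape25}, will replace all higher moment assumptions. For $\alpha>1$ and $L>0$ define
\[
\F(\alpha,L)=\{F\in\F:\ |\omega_j|\le Lj^{-\alpha}\text{ for all }j\}.
\]

\subsection{Sampling scheme and error metrics}
Let $n\ge2$ and $\rho\in[1/n,1]$. Draw $Z_1,\dots,Z_n$ independently from $F$, and let $\bZ=(\bX,\bY)$ have these rows. Given $\bZ$, the entries $A_{il}$, $i<l$, of the symmetric matrix $\bA$ are independent Bernoulli variables with means $\rho W(Z_i,Z_l)$, and $A_{ii}=0$. We observe $\bA$. The scale of $F$ cannot be separated from $\rho$, so we treat $\rho$ as known, as does \citet{Lei21}.

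For the node vectors we use the loss
\[
\ell(\hat\bZ,\bZ)=\inf_{Q\in\mathcal O}\frac1n\sum_{i=1}^n\|\hat Z_i-QZ_i\|^2.
\]
For distributions, let $d_{{\rm w},p}$ be the $p$-Wasserstein distance on $(\K,\|\cdot\|)$, and let
\[
d_{{\rm ow},p}(F,F')=\inf_{Q\in\mathcal O}d_{{\rm w},p}(F,QF'),
\]
where $QF'$ is the image of $F'$ under $Q$. These are pseudometrics, $d_{{\rm ow},1}\le d_{{\rm ow},2}$, and $d_{{\rm ow},1}$ is the orthogonal Wasserstein distance of \citet{Lei21}.

\paragraph{Notation} We write $D=n\rho$ and $\tau=D^{-1/2}$. For $t>0$ let $\psi_t(x)=\min\{|x|,t^2/|x|\}$, with $\psi_t(0)=0$, and put
\[
\Psi_D(\omega)=\sum_j\psi_\tau(\omega_j).
\]
The constants $c,C$ may change between lines. They never depend on $n$ or $\rho$.

\section{Optimal estimation of graph root distributions}\label{sec:est}
\subsection{Thresholded weighted spectral embedding}
Obtain $\tilde\bA$ from $\bA$ by deleting all edges at nodes of degree greater than $20D$, and take the eigen decomposition
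\[
M=\tilde\bA/D=\sum_{a=1}^n m_au_au_a^T.
\]
Fix a constant $K$ and set $\theta=K\tau$. Let $\hat\bX$ have columns $(nm_a)^{1/2}u_a$ for $m_a>\theta$, and let $\hat\bY$ have columns $(n|m_a|)^{1/2}u_a$ for $m_a<-\theta$. After padding with zeros, the rows of $\hat\bZ=(\hat\bX,\hat\bY)$ are points of $\K$. Our estimate $\hat F$ is their empirical distribution. This is the embedding of \citet{Lei21}, with a different trimming rule and with the dimensions chosen by thresholding.

\subsection{Recovering the node vectors}
\begin{theorem}[Oracle inequality]\label{thm:oracle}
There is an absolute constant $K_0\ge1$ such that, for $K\ge K_0$ and every $F\in\F$ with spectrum $\omega$,
\[
\E\,\ell(\hat\bZ,\bZ)\le C\{\Psi_D(\omega)+n^{-2}\},
\]
where $C$ depends only on $K$.
\end{theorem}
From now on $K\ge K_0$ is fixed. An eigenvalue above the noise level $\tau$ costs $1/(D|\omega_j|)$, and one below it costs $|\omega_j|$. The bound is thus $O(D^{-1})$ for a fixed graphon of finite rank, and $O(D^{-1/2})$ when $|\omega_j|\asymp e^{-cj}$.

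The proof, in Appendix \ref{app:upper}, never isolates an eigenspace. It compares square roots of matrices directly, and mixing two eigenvectors with nearly equal eigenvalues hardly changes a square root. A second ingredient deals with the indefinite inner product. The Gram matrix determines the node vectors only up to transforms that include hyperbolic rotations. We show that the spectral embedding is nevertheless close to the true vectors when their positive and negative parts are nearly uncorrelated in the sample.

\begin{theorem}[Lower bound for a given spectrum]\label{thm:embed-lower}
Let $n\ge10$, and let $\omega$ be a real sequence with nonincreasing absolute values such that
\[
0<\omega_1\le\tfrac14,\qquad\sum_{j\ge2}|\omega_j|\le\omega_1/20.
\]
There is an $F\in\F$, depending on $n$ and $\rho$, with spectrum $\omega$ and bounded support, for which every estimator $\check\bZ$ satisfies
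\[
\E\,\ell(\check\bZ,\bZ)\ge c\,\omega_1\Psi_D(\omega).
\]
Here $c>0$ is absolute, and the estimator may depend on $F$.
\end{theorem}
Since $\Psi_D(\omega)\ge\omega_1/n$, the two theorems match for each such spectrum, with constants depending only on $\omega_1$. They also settle the minimax problem under an arbitrary summable envelope.

\begin{corollary}\label{cor:envelope}
Let $(a_j)$ be nonnegative, nonincreasing and summable, with $a_2>0$. For $n\ge10$,
\[
\inf_{\check\bZ}\ \sup_{F\in\F:\,|\omega_j|\le a_j\ \forall j}\E\,\ell(\check\bZ,\bZ)\asymp\sum_j\min\{a_j,(n\rho)^{-1/2}\},
\]
with constants depending only on $(a_j)$. Over $\F(\alpha,L)$ the rate is $(n\rho)^{-(\alpha-1)/(2\alpha)}$.
\end{corollary}
\begin{proof}
The upper bound follows from Theorem \ref{thm:oracle} and $\psi_\tau(\omega_j)\le\min(a_j,\tau)$. The term $n^{-2}$ is absorbed because $\tau\ge n^{-1/2}$. For the lower bound, apply Theorem \ref{thm:embed-lower} with $\omega_1=\min(a_1,1/4)$ and $\omega_j=\kappa\min(a_j,\tau)$ for $j\ge2$, where $\kappa=\omega_1/(20\sum_ja_j)$. Then $\Psi_D(\omega)\ge\kappa\sum_{j\ge2}\min(a_j,\tau)$, and $\min(a_1,\tau)\le(a_1/a_2)\min(a_2,\tau)$. The last assertion follows by splitting the sum at $j=D^{1/(2\alpha)}$.
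\end{proof}

\subsection{Recovering the distribution}
Let $F_n$ be the empirical distribution of $Z_1,\dots,Z_n$. Coupling $\hat Z_i$ with $Z_i$ gives
\begin{equation}\label{eq:split}
d_{{\rm ow},2}^2(\hat F,F)\le2\ell(\hat\bZ,\bZ)+2d_{{\rm w},2}^2(F_n,F).
\end{equation}

\begin{lemma}\label{lem:emp}
For every $F\in\F$ we have $\E d_{{\rm w},2}^2(F_n,F)\to0$. For $F\in\F(\alpha,L)$,
\[
\E d_{{\rm w},2}^2(F_n,F)\le C_{\alpha,L}(\log n)^{-(\alpha-1)}.
\]
\end{lemma}
By dominated convergence, $\Psi_D(\omega)\to0$ as $D\to\infty$. Hence \eqref{eq:split}, Theorem \ref{thm:oracle} and Lemma \ref{lem:emp} give consistency for all trace-class graphons.

\begin{corollary}[Universal consistency]
If $F\in\F$ and $n\rho_n\to\infty$, then $\E d_{{\rm ow},2}^2(\hat F,F)\to0$.
\end{corollary}

We can now state the main result.
\begin{theorem}[Minimax rate for the GRD]\label{thm:main}
Let $\alpha>1$ and $L>0$. There are positive constants $c,C,n_0$, depending only on $\alpha,L,K$, such that for all $n\ge n_0$ and $\rho\in[1/n,1]$, with $r_{n,\rho}$ as in \eqref{eq:new},
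\[
c\,r_{n,\rho}\le\inf_{\check F}\sup_{F\in\F(\alpha,L)}\E d_{{\rm ow},1}(\check F,F)
\le\sup_{F\in\F(\alpha,L)}\big\{\E d_{{\rm ow},2}^2(\hat F,F)\big\}^{1/2}\le C\,r_{n,\rho}.
\]
The lower bound already holds on a subclass whose members are uniformly bounded and share one known spectrum. Its positive and negative eigenvalues both have order $j^{-\alpha}$ and gaps of order $j^{-\alpha-1}$.
\end{theorem}

The upper bound is immediate from \eqref{eq:split}, Theorem \ref{thm:oracle} and Lemma \ref{lem:emp}. The lower bound is proved in Appendix \ref{app:lower}, and we describe the idea here.

The first term of $r_{n,\rho}$ does not follow from Theorem \ref{thm:embed-lower}, since a distribution might be estimable when its sample points are not. Comparison with an Erd\H os--R\'enyi graph is also unpromising: many eigenvalues, each too weak to be recovered, can together shift the counts of short cycles. We therefore compare two GRDs with the same spectrum, which differ in the law of $k\asymp D^{1/(2\alpha)}$ coordinates. When one such coordinate is changed, all disjoint unions of cycles cancel in the likelihood expansion, and the law of the graph moves by only $O(n^{-1/2})$ in total variation. All $k$ coordinates can therefore be changed in turn. The two GRDs have very different metric entropies, so no element of $\mathcal O$ brings them together. The same entropy argument, with $k\asymp\log n$, gives the second term.

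\paragraph{Comparison with earlier rates.}
Under the assumptions of \citet{Lei21}, the bound there on the squared embedding error, once the truncation error is included, is at best $D^{-(\alpha-1)/(2\beta)}$ with $\beta\ge\alpha+1$. Corollary \ref{cor:envelope} replaces $\beta$ by $\alpha$. For $\alpha=2$, for example, $D^{-1/6}$ becomes $D^{-1/4}$. The two terms of \eqref{eq:new} cross at $D\asymp(\log n)^{2\alpha}$. Above this level, $\hat F$ attains the rate that Lemma \ref{lem:emp} gives for the unobserved empirical measure $F_n$.

The bounds in \citet{Lei21} are stated in a fixed eigenbasis, which the gap condition identifies up to signs. Ours are stated up to $\mathcal O$. This is the form in which that paper poses the estimation problem, and without gaps no basis is identifiable.

\section{Discussion}
\paragraph{Scope of the rates} The oracle inequality covers all of $\F$, and the embedding risk is now known for every summable envelope. For the GRD itself we prove matching bounds only for polynomial envelopes. Under faster decay the sampling error in \eqref{eq:split} needs a finer analysis. Our loss averages over the nodes, so it does not give row-wise guarantees such as those of \citet{TangCape25}.

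\paragraph{The threshold} The constant $K_0$ is inherited from the concentration theorem of \citet{LLV17}, and we have not computed it. Sharp constants, both in the threshold and in the risk, remain open.

\appendix
\section{Proofs of the upper bounds}\label{app:upper}
\paragraph{Notation} Finite matrices are padded with zero columns when needed. For matrices with $n$ rows in $\ell^2$, let $\dist_0(\bX,\bX')=\inf_Q\|\bX-\bX'Q\|_F$, the infimum being over orthogonal $Q$. This pseudometric vanishes when $\bX\bX^T=\bX'\bX'^T$. For rows in $\K$ let
\[
\dist(\bZ,\bZ')^2=\dist_0(\bX,\bX')^2+\dist_0(\bY,\bY')^2,
\]
so that $\ell=\dist^2/n$. For a symmetric matrix $B$ with positive and negative parts $B_\pm$, put $R(B)=(B_+^{1/2},B_-^{1/2})$.

\begin{lemma}[Thresholded square roots]\label{lem:root}
Let $M=B+E_1+E_2$, where all are symmetric $n\times n$ matrices and $\|E_1\|_{\rm op}\le\theta/4$. Obtain $\hat M$ from $M$ by setting the eigenvalues in $[-\theta,\theta]$ to zero. If $(b_j)$ are the eigenvalues of $B$, then
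\[
\|R(\hat M)-R(B)\|_F^2\le18\sum_j\psi_\theta(b_j)+32\,\|E_2\|_F^2/\theta.
\]
\end{lemma}
\begin{proof}
Let $(m_a,u_a)$ and $(b_j,v_j)$ be the eigenpairs of $M$ and $B$, and let $\hat m_a=m_a\mathbf 1(|m_a|>\theta)$. The array $w_{aj}=(u_a^Tv_j)^2$ is doubly stochastic. Computing the Frobenius norm in the two eigenbases, a standard device in matrix analysis, shows that the left side equals $\sum_{a,j}c(\hat m_a,b_j)w_{aj}$, where
\[
c(x,y)=(\sqrt{x_+}-\sqrt{y_+})^2+(\sqrt{x_-}-\sqrt{y_-})^2\le\min\{|x|+|y|,\ (x-y)^2/|y|\}.
\]
Put $e_{aj}=(u_a^TE_1v_j)^2$, $f_{aj}=(u_a^TE_2v_j)^2$ and $\varepsilon=\|E_2\|_F^2/\theta$. The row and column sums of $(e_{aj})$ are at most $\theta^2/16$, and $\sum_{a,j}f_{aj}=\theta\varepsilon$. Also
\begin{equation}\label{eq:ef}
(m_a-b_j)^2w_{aj}=\{u_a^T(M-B)v_j\}^2\le2e_{aj}+2f_{aj}.
\end{equation}
Let $\mathcal A=\{a:|m_a|>\theta\}$ and $\mathcal J=\{j:|b_j|>\theta/2\}$, and define
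\[
T=\sum_{j\in\mathcal J}\sum_a\frac{\theta^2+(m_a-b_j)^2}{|b_j|}w_{aj},\qquad
U=\sum_{a\in\mathcal A}\sum_{j\notin\mathcal J}|m_a|w_{aj}.
\]
Since $|\hat m_a-m_a|\le\theta$, the terms with $j\in\mathcal J$ contribute at most $2T$. The others contribute at most $U+\sum_{j\notin\mathcal J}|b_j|$. By \eqref{eq:ef},
\[
T\le\frac98\sum_{j\in\mathcal J}\frac{\theta^2}{|b_j|}+4\varepsilon\le\frac92\sum_{j\in\mathcal J}\psi_\theta(b_j)+4\varepsilon.
\]
For $a\in\mathcal A$ and $j\notin\mathcal J$ we have $|m_a-b_j|\ge|m_a|/2$, so $|m_a|w_{aj}\le8(e_{aj}+f_{aj})/|m_a|$. Therefore
\[
U\le\frac12\sum_{a\in\mathcal A}\frac{\theta^2}{|m_a|}+8\varepsilon
=\frac12\sum_{a\in\mathcal A}\sum_j\frac{\theta^2}{|m_a|}w_{aj}+8\varepsilon.
\]
For $j\notin\mathcal J$ use $\theta^2/|m_a|\le|m_a|$. For $j\in\mathcal J$ use $|b_j|/|m_a|\le1+|m_a-b_j|/\theta$, which gives
\[
\frac{\theta^2}{|m_a|}\le\frac{\theta^2+\theta|m_a-b_j|}{|b_j|}\le2\,\frac{\theta^2+(m_a-b_j)^2}{|b_j|}.
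\]
Thus $U\le U/2+T+8\varepsilon$, that is, $U\le2T+16\varepsilon$. The total is at most $4T+16\varepsilon+\sum_{j\notin\mathcal J}\psi_\theta(b_j)$, and the bound on $T$ completes the proof.
\end{proof}

\begin{lemma}[Nearly uncorrelated components]\label{lem:balance}
Let $\bZ=(\bX,\bY)$ and $B=\bX\bX^T-\bY\bY^T$. If $\bZ'=(\bX',\bY')$ satisfies $\bX'^T\bY'=0$, then
\[
\dist(R(B),\bZ)\le2\|\bZ-\bZ'\|_F.
\]
\end{lemma}
\begin{proof}
For an orthogonal projection $\Pi$ of $\mathbb R^n$ let
\[
e(\Pi)=\|(I-\Pi)\bX\|_F^2+\|\Pi\bY\|_F^2=\|\bX\|_F^2-\operatorname{tr}(\Pi B).
\]
The projection onto the column space of $\bX'$ has $e\le\|\bZ-\bZ'\|_F^2$. The projection $\Pi$ onto the positive eigenspace of $B$ minimizes $e$, so it obeys the same bound.

For this $\Pi$ we have $B_++\Pi\bY\bY^T\Pi=\Pi\bX\bX^T\Pi$. Hence the concatenation $[B_+^{1/2},\Pi\bY]$ has the same Gram matrix as $\Pi\bX$, and
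\[
\dist_0(B_+^{1/2},\bX)\le\|\Pi\bY\|_F+\|(I-\Pi)\bX\|_F\le\{2e(\Pi)\}^{1/2}.
\]
Exchanging $(\bX,\Pi)$ with $(\bY,I-\Pi)$ gives the same bound for $\dist_0(B_-^{1/2},\bY)$.
\end{proof}

We use the following result.
\begin{lemma}[\citealp{LLV17}, Theorem 2.1]\label{lem:llv}
Let a graph on $n$ nodes have independent edges with probabilities $p_{il}$, and let $d=n\max p_{il}$. For $r\ge1$, the following holds with probability at least $1-n^{-r}$. If the weights of the edges at any set of at most $10n/d$ nodes are reduced arbitrarily, and the resulting matrix $\bA'$ has maximal degree $d'$, then $\|\bA'-\E\bA\|_{\rm op}\le Cr^{3/2}(\sqrt d+\sqrt{d'})$, with $C$ absolute.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:oracle}]
Write $\Psi=\Psi_D(\omega)$, and let $k$ be the number of $j$ with $|\omega_j|>\tau$. By \eqref{eq:bessel}, $k\le D\le n$. Define
\[
\Phi=n^{-1/2}(\phi_j(Z_i))_{i\le n,\,j\le k},\qquad\Omega=\operatorname{diag}(\omega_1,\dots,\omega_k),\qquad B=\Phi\Omega\Phi^T.
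\]
Then $\bZ^\circ=\Phi|\Omega|^{1/2}$ is $n^{-1/2}\bZ$ restricted to its first $k$ coordinates, each column being placed along the corresponding direction of $\K$. Its indefinite Gram matrix is $B$, and
\begin{equation}\label{eq:trunc}
\E\|n^{-1/2}\bZ-\bZ^\circ\|_F^2=\sum_{j>k}|\omega_j|\le\Psi.
\end{equation}

\emph{Step 1: sampling error.} Let $S=\Phi^T\Phi$, and write $\Phi=VS^{1/2}$ with $V^TV=I_k$, which is possible because $k\le n$. Put $\bZ'=V|\Omega|^{1/2}$ and $\Delta=\|\bZ^\circ-\bZ'\|_F$. As $(S^{1/2}-I)^2\preceq(S-I)^2$ and $\E S=I$,
\[
\E\Delta^2\le\E\|(S-I)|\Omega|^{1/2}\|_F^2\le\frac1n\sum_{j,l\le k}|\omega_j|\,\E\phi_j^2\phi_l^2.
\]
If $s=\min(j,l)$ and $r=\max(j,l)$, then $|\omega_j|\le\omega_s^2/|\omega_r|$. By \eqref{eq:bessel},
\begin{equation}\label{eq:Delta}
\E\Delta^2\le\frac2n\sum_{r\le k}\frac1{|\omega_r|}\E\Big[\phi_r^2\sum_{s\le r}\omega_s^2\phi_s^2\Big]\le\frac2n\sum_{r\le k}\frac1{|\omega_r|}\le2\Psi.
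\end{equation}
The columns of $\bZ'$ are orthogonal, so Lemma \ref{lem:balance} gives
\begin{equation}\label{eq:RB}
\dist(R(B),\bZ^\circ)\le2\Delta,\qquad\dist(R(B),\bZ')\le3\Delta.
\end{equation}

\emph{Step 2: the eigenvalues of $B$.} Order the eigenvalues $b_j$ of $B$ by absolute value. The singular values of $R(B)$ are $|b_j|^{1/2}$, and those of $\bZ'$ are $|\omega_j|^{1/2}\mathbf 1(j\le k)$. By Mirsky's inequality, the $\ell^2$ distance between two ordered lists of singular values is at most the Frobenius distance between the matrices. By \eqref{eq:RB}, these two lists are therefore within $3\Delta$. For $x,y\ge0$,
\[
\psi_\tau(x)\le4\psi_\tau(y)+4(\sqrt x-\sqrt y)^2.
\]
Indeed, the first term suffices if $y/4\le x\le4y$, and otherwise the second term is at least $x$. It follows that
\begin{equation}\label{eq:psiB}
\sum_j\psi_\theta(b_j)\le K^2\sum_j\psi_\tau(b_j)\le K^2(4\Psi+36\Delta^2).
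\end{equation}

\emph{Step 3: edge noise.} Condition on $\bZ$ and let $s=\lceil n/D\rceil$. The number of edges touching a fixed set of $s$ nodes has mean at most $sD$. If all these nodes have degree above $20D$, that number is at least $10sD$. By Chernoff's bound this has probability at most $(e/10)^{10sD}\le(e/10)^{10n}$. A union bound over at most $2^n$ sets shows that, with probability at least $1-e^{-12n}$, fewer than $n/D$ nodes are trimmed.

Let $H=\E(\bA\mid\bZ)/D$. Lemma \ref{lem:llv} with $r=3$ now gives an event $\mathcal E$, of conditional probability at least $1-2n^{-3}$, on which $\|M-H\|_{\rm op}\le C_0\tau$ for an absolute constant $C_0$. Write $M=B+E_1+E_2$ with
\[
E_1=M-H-\operatorname{diag}(B),\qquad
(E_2)_{il}=\frac{\mathbf 1(i\ne l)}n\sum_{j>k}\omega_j\phi_j(Z_i)\phi_j(Z_l).
\]
By \eqref{eq:bessel}, $|B_{ii}|\le1/(n\tau)\le\tau$. So $\|E_1\|_{\rm op}\le\theta/4$ on $\mathcal E$ if $K\ge K_0:=4(C_0+1)$. By orthonormality,
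\begin{equation}\label{eq:E2}
\E\|E_2\|_F^2\le\sum_{j>k}\omega_j^2\le\tau\Psi.
\end{equation}

\emph{Step 4: conclusion.} We have $\dist(n^{-1/2}\hat\bZ,R(\hat M))=0$. On $\mathcal E$, pass from $R(\hat M)$ to $n^{-1/2}\bZ$ through $R(B)$ and $\bZ^\circ$. Lemma \ref{lem:root}, \eqref{eq:RB} and \eqref{eq:psiB} give
\[
\ell(\hat\bZ,\bZ)\le C\big\{\Psi+\Delta^2+\|E_2\|_F^2/\tau+\|n^{-1/2}\bZ-\bZ^\circ\|_F^2\big\}.
\]
The right side has expectation at most $C\Psi$, by \eqref{eq:trunc}, \eqref{eq:Delta} and \eqref{eq:E2}.

Off $\mathcal E$, use $n^{-1}\|\hat\bZ\|_F^2\le\|M\|_F^2/\theta\le20n/(D\theta)\le20n$. Since $\mathbb P(\mathcal E^c\mid\bZ)\le2n^{-3}$,
\[
\E[\ell\,\mathbf 1_{\mathcal E^c}]\le2n^{-3}\Big(40n+2\sum_j|\omega_j|\Big).
\]
Finally $|\omega_j|\le1$ and $D\ge1$ imply $\sum_j|\omega_j|\le D\Psi\le n\Psi$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:emp}]
Suppose that a measurable map $g:\K\to\K$ takes at most $N$ values, all of norm at most $R_0$. The images of $F_n$ and $F$ under $g$ have expected total variation distance at most $\frac12(N/n)^{1/2}$. By the triangle inequality,
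\begin{equation}\label{eq:quant}
\E d_{{\rm w},2}^2(F_n,F)\le6\,\E\|Z-g(Z)\|^2+6R_0^2(N/n)^{1/2}.
\end{equation}
Simple functions are dense in $L^2(F;\K)$, so the first claim follows.

For the second claim, let $a_j=Lj^{-\alpha}$, $k=\lceil(\log n)/(2\alpha+6)\rceil$, $t=a_k$, and $J=\{j:|\omega_j|>t\}\subseteq\{1,\dots,k\}$. Then
\[
\E\sum_{j\notin J}z_j^2\le kt+\sum_{j>k}a_j\le Ckt,\qquad\sum_{j\in J}z_j^2\le1/t\quad\text{a.s.},
\]
the latter by \eqref{eq:bessel}. Put $v(z)^2=k^{-1}\sum_{j\in J}z_j^2/a_j$, so that $\E v^2\le1$ and $v\le1/t$. Let $s(z)$ be the least element of $\{1,2,4,\dots\}$ with $s\ge v$. Define $g$ by rounding each coordinate in $J$ toward zero to a multiple of $s\sqrt t$, and setting the others to zero. Since $s^2\le1+4v^2$, we get $\E\|Z-g(Z)\|^2\le Ckt$. Also $\|g\|^2\le1/t$.

For a given $s$, the integer vector $x=g(z)/(s\sqrt t)$ satisfies $\sum_{j\in J}x_j^2t/a_j\le k$. Using $\sum_{x\in\mathbb Z}e^{-ux^2}\le1+\sqrt{\pi/u}$ and $k^k/k!\le e^k$, the number of such vectors is at most
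\[
e^k\prod_{j\in J}\sum_{x\in\mathbb Z}e^{-x^2t/a_j}\le e^k\prod_{j\le k}3(k/j)^{\alpha/2}\le e^{(\alpha+3)k}\le C\sqrt n.
\]
There are at most $C\log(2k)$ values of $s$. The last term of \eqref{eq:quant} is therefore at most $Cn^{-1/4}(\log n)^{\alpha+1}\le Ckt$. As $kt=Lk^{1-\alpha}$, the claim follows.
\end{proof}

\section{Proofs of the lower bounds}\label{app:lower}
Throughout, $a_j=|\omega_j|$. We specify a law on $\K$ by its coordinates $z_j$ along fixed orthonormal directions, the $j$th lying in $\mathcal H_+$ or $\mathcal H_-$ according to the sign of $\omega_j$.

\subsection{The node vectors}
\begin{proof}[Proof of Theorem \ref{thm:embed-lower}]
Let
\[
m=\lfloor n/10\rfloor,\qquad T=\sum_{j>m}a_j,\qquad\gamma=10T/a_1\le\tfrac12,\qquad\delta_j^2=a_1\psi_\tau(a_j)/400.
\]
Take independent uniform signs $\epsilon_j$ $(j\ge1)$ and $\eta_j$ $(j\ge2)$, put $\eta_1=1$, and let $\chi$ be an independent Bernoulli$(\gamma)$ variable. Let $F$ be the law with coordinates
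\[
z_j=(a_j-\delta_j^2)^{1/2}\eta_j+\delta_j\epsilon_j\quad(j\le m),\qquad z_j=\chi(a_j/\gamma)^{1/2}\epsilon_j\quad(j>m),
\]
where the second group is zero if $T=0$. Then $\E z_jz_l=a_j\mathbf 1(j=l)$. Since $\delta_j^2\le a_j/1600$,
\[
0.97\le z_1/\sqrt{a_1}\le1.03,\qquad\sum_{2\le j\le m}z_j^2\le a_1/10,\qquad\sum_{j>m}z_j^2\le a_1/10.
\]
Hence $\|z\|^2\le2a_1$ and $W\in[a_1/2,3a_1/2]$. These bounds survive if some $\epsilon_j$, $j\le m$, is replaced by zero. Thus $F\in\F$ has spectrum $\omega$. Every edge probability $p$ below satisfies $p(1-p)\ge\rho a_1/4$, so
\begin{equation}\label{eq:kl}
{\rm KL}\{{\rm Ber}(p')\,\|\,{\rm Ber}(p)\}\le\frac{(p'-p)^2}{p(1-p)}\le\frac{4(p'-p)^2}{\rho a_1}.
\end{equation}
Fix an estimator $\check\bZ$ and write $\mathcal R=\E\,\ell(\check\bZ,\bZ)$.

\emph{Step 1: the first $m$ coordinates.} Let $\Pi_0$ project onto the span of $m$ leading left singular vectors of $\check\bZ$. Split $\bZ=\bZ_{\le m}+\bZ_{>m}$ by coordinates. For $Q\in\mathcal O$, the matrix $\bZ_{\le m}Q$ has rank at most $m$. The Eckart--Young theorem gives $\|(I-\Pi_0)\check\bZ\|_F\le\|\check\bZ-\bZ_{\le m}Q\|_F$, and so
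\[
\|(I-\Pi_0)\bZ_{\le m}\|_F\le2\|\check\bZ-\bZ_{\le m}Q\|_F\le2\|\check\bZ-\bZ Q\|_F+2\|\bZ_{>m}\|_F.
\]
Consequently
\begin{equation}\label{eq:EY}
n^{-1}\E\|(I-\Pi_0)\bZ_{\le m}\|_F^2\le8\mathcal R+8T.
\end{equation}

Fix $j\le m$. Let $\boldsymbol\epsilon=(\epsilon_{ij})_{i\le n}$, and let $\mathcal G$ be generated by all the other latent variables. Replacing $\boldsymbol\epsilon$ by zero changes each edge probability by at most $3\rho\sqrt{a_j}\,\delta_j$. Mutual information is at most the mean divergence to this reference law, so \eqref{eq:kl} yields
\[
I(\boldsymbol\epsilon;\bA\mid\mathcal G)\le18\,nDa_j\delta_j^2/a_1\le0.045\,n.
\]
Let $\Pi$ project onto the span of the range of $\Pi_0$ and the vector $(\eta_{ij})_{i\le n}$. It is determined by $(\bA,\mathcal G)$ and has rank at most $m+1\le n/5$. If $\boldsymbol\epsilon'$ is an independent sign vector and $\mathbf g$ is an independent standard Gaussian vector, then
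\[
\E e^{\|\Pi\boldsymbol\epsilon'\|^2/4}=\E e^{\langle\Pi\mathbf g,\boldsymbol\epsilon'\rangle/\sqrt2}\le\E e^{\|\Pi\mathbf g\|^2/4}\le2^{n/10}.
\]
The Donsker--Varadhan inequality gives
\[
\tfrac14\E\|\Pi\boldsymbol\epsilon\|^2\le I(\boldsymbol\epsilon;\bA\mid\mathcal G)+\log\E e^{\|\Pi\boldsymbol\epsilon'\|^2/4}\le0.045\,n+0.07\,n\le n/8.
\]
The $j$th column $\bZ_{\cdot j}$ therefore satisfies
\[
\E\|(I-\Pi_0)\bZ_{\cdot j}\|^2\ge\delta_j^2\,\E\|(I-\Pi)\boldsymbol\epsilon\|^2\ge n\delta_j^2/2.
\]
Summing over $j$ and using \eqref{eq:EY},
\begin{equation}\label{eq:head}
\frac{a_1}{400}\sum_{j\le m}\psi_\tau(a_j)\le16\mathcal R+16T.
\end{equation}

\emph{Step 2: the remaining coordinates.} Suppose $T>0$. Elements of $\mathcal O$ preserve norms, so $\ell\ge n^{-1}\sum_i(\|\check Z_i\|-\|Z_i\|)^2$. Fix $i$ and condition on all latent variables except $\chi_i$. The two possible values of $\|Z_i\|^2$ differ by $a_1/10$ and are at most $2a_1$. So the two values of $\|Z_i\|$ differ by some $h$ with $h^2\ge a_1/800$.

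Let $P^0,P^1$ be the conditional laws of $\bA$ when $\chi_i=0,1$. Since $m\ge n/20$, we have $a_{m+1}\le a_1/(20m)\le1/(4n)$. Averaging \eqref{eq:kl} over the conditioning variables,
\[
\E\,{\rm KL}(P^1\|P^0)\le\frac{4n\rho}{a_1\gamma}\sum_{j>m}a_j^2\le0.4\,na_{m+1}\le0.1.
\]
By Pinsker's inequality, $\E\TV(P^0,P^1)\le1/2$. Both values of $\chi_i$ have probability at least $\gamma$, so
\[
\E(\|\check Z_i\|-\|Z_i\|)^2\ge\gamma\cdot\frac12\cdot\frac{a_1}{800}\cdot\{1-\E\TV(P^0,P^1)\}\ge\frac T{320}.
\]
Thus $\sum_{j>m}\psi_\tau(a_j)\le T\le320\mathcal R$. Together with \eqref{eq:head}, this proves the theorem.
\end{proof}

\subsection{The distribution}
The first lemma shows that the law of a weak coordinate is almost invisible once its variance is fixed.

\begin{lemma}[Changing one coordinate]\label{lem:swap}
Let $\mu,\mu'$ be symmetric laws on $[-R,R]$ with variance one. Let $p_{il}\in(0,1)$ and $h\in\mathbb R$ satisfy
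\[
p_{il}\pm hR^2\in[0,1],\qquad\frac{h^2R^4}{p_{il}(1-p_{il})}\le\frac1{2n}\qquad(1\le i<l\le n).
\]
Let $P_\mu$ be the law of the graph whose edges, given independent $\xi_1,\dots,\xi_n\sim\mu$, are independent with probabilities $p_{il}+h\xi_i\xi_l$. Then $\TV(P_\mu,P_{\mu'})\le1/(2\sqrt n)$.
\end{lemma}
\begin{proof}
Let $P_0$ be the law with $h=0$. For an edge $e$ put $\sigma_e^2=p_e(1-p_e)$ and $x_e=(A_e-p_e)/\sigma_e$. The products $x_H=\prod_{e\in H}x_e$, indexed by edge sets $H$, are orthonormal under $P_0$. Writing $\mu_r$ for the $r$th moment of $\mu$, we have
\[
L_\mu:=\frac{dP_\mu}{dP_0}=\E_\xi\prod_{e=\{i,l\}}\Big(1+\frac h{\sigma_e}\xi_i\xi_lx_e\Big)
=\sum_Hx_H\prod_{e\in H}\frac h{\sigma_e}\prod_{i=1}^n\mu_{\deg_H(i)}.
\]
The last product vanishes if some degree is odd, and equals one if all degrees are $0$ or $2$. It always lies in $[0,R^{2|H|}]$. Hence
\[
\E_0(L_\mu-L_{\mu'})^2\le\sum_{H\in\mathcal S}(2n)^{-|H|},
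\]
where $\mathcal S$ consists of the edge sets with all degrees even and some degree at least four.

Each nontrivial component of such an $H$ has an Euler circuit, and the vertex sequence of the circuit determines the component. So there are at most $n^r$ possible components with $r$ edges, and $r\ge3$. If a component has a vertex of degree at least four, start the circuit there. That vertex must occur again, so there are at most $rn^{r-1}$ such components, and $r\ge4$. Choosing one component of this kind and then the others,
\[
\sum_{H\in\mathcal S}(2n)^{-|H|}\le\Big(\frac1n\sum_{r\ge4}r2^{-r}\Big)\exp\Big(\sum_{r\ge3}2^{-r}\Big)=\frac{5e^{1/4}}{8n}\le\frac1n.
\]
The claim follows from $\TV=\frac12\E_0|L_\mu-L_{\mu'}|$ and the Cauchy--Schwarz inequality.
\end{proof}

\paragraph{The family of GRDs} Choose an integer $\Lambda\ge2$, then $q\in(0,1/2)$, and then $\kappa$, as follows. With $\omega_1=\min(L,1)/4$, require $0<\kappa\le\omega_1$ and
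\begin{equation}\label{eq:consts}
\frac{\Lambda^{1-\alpha}}{\alpha-1}\le\frac{2^{-\alpha}}{128},\qquad
\Lambda\Big(8q\log\frac1q+2q\Big)\le\frac1{32},\qquad
\frac\kappa q\sum_{j\ge2}j^{-\alpha}\le\frac{\omega_1}2.
\end{equation}
These constants depend only on $\alpha$ and $L$. Put $\omega_j=(-1)^j\kappa j^{-\alpha}$ for $j\ge2$. Let $\mu_q$ give mass $q/2$ to each of $\pm q^{-1/2}$ and mass $1-q$ to zero.

Fix an integer $k\ge23$ and the block $\mathcal B=\{k+1,\dots,2k\}$. Let $G$ be a law on $[-q^{-1/2},q^{-1/2}]^{\mathcal B}$ with mean zero and identity covariance. Define $F^G$ by
\[
z_1=\sqrt{\omega_1},\qquad z_j=\sqrt{a_j}\,\xi_j\quad(j\ge2),
\]
where $(\xi_j)_{j\in\mathcal B}\sim G$ and the other $\xi_j$ are independent draws from $\mu_q$, independent of the block. By \eqref{eq:consts}, $W\in[\omega_1/2,3\omega_1/2]$, and this stays true if any coordinate $j\ge2$ is dropped. So $F^G\in\F(\alpha,L)$ has spectrum $\omega$ and $\|z\|^2\le3\omega_1/2$. This is the subclass described in Theorem \ref{thm:main}. Let $G_0$ be uniform on $\{\pm1\}^{\mathcal B}$.

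\begin{lemma}[Separation]\label{lem:sep}
If $G=\mu_q^{\otimes k}$, or if $G$ has at most $e^{k/32}$ support points, then
\[
d_{{\rm ow},1}(F^{G_0},F^G)\ge\tfrac18(ka_{2k})^{1/2}=c\,k^{-(\alpha-1)/2}.
\]
\end{lemma}
\begin{proof}
Put $r=(ka_{2k})^{1/2}/4$ and let $Z'\sim F^G$. By \eqref{eq:consts}, $\sum_{j>\Lambda k}a_j\le r^2/8$. Markov's inequality shows that each of the following has probability at least $7/8$: the coordinates beyond $\Lambda k$ have norm at most $r$; and at most $8q\Lambda k$ of the $\xi_j$ with $j\le\Lambda k$ and law $\mu_q$ are nonzero. The number of patterns of the latter kind is at most
\[
\sum_{i\le8q\Lambda k}\binom{\Lambda k}i2^i\le q^{-8q\Lambda k}(1+2q)^{\Lambda k}\le e^{k/32}.
\]
In both cases of the lemma there is therefore a set $\mathcal C\subset\K$ with $|\mathcal C|\le e^{k/16}$ such that $Z'$ is within $r$ of $\mathcal C$ with probability at least $3/4$.

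Now let $Z\sim F^{G_0}$ and $y\in\K$. Each $j\in\mathcal B$ with $z_jy_j\le0$ contributes at least $a_{2k}$ to $\|Z-y\|^2$. These events are independent, and each has probability at least $1/2$. If $\|Z-y\|\le2r$, at most $k/4$ of them occur. By Hoeffding's inequality, $\mathbb P(\|Z-y\|\le2r)\le e^{-k/8}$.

For any $Q\in\mathcal O$, it follows that $Z$ is within $2r$ of $Q\mathcal C$ with probability at most $e^{-k/16}\le1/4$. Under every coupling, then, $\|Z-QZ'\|\ge r$ with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $P^G$ be the law of $\bA$ under $F^G$. Suppose that $\bar P$ is a finite mixture of laws $P^G$ with every $G$ covered by Lemma \ref{lem:sep}, and that $\TV(P^{G_0},\bar P)\le1/2$. Let $s$ be the separation in that lemma. Given an estimator $\check F$, accept $G_0$ when $d_{{\rm ow},1}(\check F,F^{G_0})<s/2$. The two error probabilities of this test sum to at least $1/2$, and any error forces a loss of at least $s/2$. So the maximal risk is at least $s/8=c\,k^{-(\alpha-1)/2}$. We apply this with two values of $k$.

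\emph{The sparsity term.} Take
\[
k=\max\Big\{23,\Big\lceil\big(8D/(\omega_1q^2)\big)^{1/(2\alpha)}\Big\rceil\Big\}\le CD^{1/(2\alpha)},\qquad G=\mu_q^{\otimes k}.
\]
Pass from $G_0$ to $G$ by changing the law of one coordinate $j\in\mathcal B$ at a time. At each step, condition on all other coordinates of all nodes, whose law is the same before and after the change. We are then in the setting of Lemma \ref{lem:swap}, with $h=\rho\omega_j$, $R=q^{-1/2}$ and $p_{il}\in[\rho\omega_1/2,3\rho\omega_1/2]$. Its hypothesis holds because
\[
\frac{nh^2R^4}{p_{il}(1-p_{il})}\le\frac{4Dk^{-2\alpha}}{\omega_1q^2}\le\frac12.
\]
Averaging over the conditioning variables and summing over the $k$ steps gives
\[
\TV(P^{G_0},P^G)\le\frac k{2\sqrt n}\le Cn^{1/(2\alpha)-1/2}\le\frac12
\]
for $n\ge n_0$, since $D\le n$ and $\alpha>1$. The risk is thus at least $cD^{-(\alpha-1)/(4\alpha)}$.

\emph{The sampling term.} Take $k=\lceil100\log n\rceil$, and choose $b$ with $k<2^b\le2k$. Attach distinct nonzero vectors $v_j\in\mathbb F_2^b$ to the indices $j\in\mathcal B$, and put $\zeta_j=(-1)^{v_j\cdot U}$ with $U$ uniform on $\mathbb F_2^b$. Then $\zeta$ has mean zero and identity covariance.

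For $\Theta=(\theta_1,\dots,\theta_{n^2})$ with entries in $\{\pm1\}^{\mathcal B}$, let $G_\Theta$ be the law of the coordinatewise product of $\theta_I$ and $\zeta$, where $I$ is an independent uniform index. Every $G_\Theta$ has mean zero and identity covariance. It has at most $2kn^2\le e^{k/32}$ support points when $n\ge n_0$.

Let $\bar P$ be the average of $P^{G_\Theta}$ over uniform $\Theta$. Under this mixture, given that the $n$ nodes receive distinct indices, their block vectors are independent with law $G_0$. Hence $\TV(P^{G_0},\bar P)\le\binom n2/n^2\le1/2$, and the risk is at least $c(\log n)^{-(\alpha-1)/2}$.

The larger of the two bounds is at least $c\,r_{n,\rho}$.
\end{proof}

\end{document}
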